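\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Flips on $\mathbb{P}^2$ and rank loci]{Flips of moduli of stable sheaves with $c_1=1$ on $\mathbb{P}^2$ and rank loci of Kronecker modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
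\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
We give a short proof of Ohkawa's theorem that the flip of the moduli scheme of stable sheaves with $c_1=1$ on $\mathbb{P}^2$ is a stratified Grassmann bundle.
Both sides of the flip parametrize factorizations of one morphism of vector bundles on a moduli space of Kronecker modules, and the strata of the base are the rank loci of this morphism.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Let $M_{\PP^2}(r,1,n)$ be the moduli scheme of stable torsion free sheaves on $\PP^2$ of rank $r$ with $c_1=1$ and $c_2=n$.
Universal extension by $\mo_{\PP^2}$ defines a morphism
$$\psi\colon M_{\PP^2}(r,1,n)\to M_{\PP^2}(n+1,1,n).$$
Yoshioka \cite[Theorem~5.8]{Y} proved that the locus where $h^0=i$ is a $Gr(n-r+i+1,i)$-bundle over its image under $\psi$.
For large $n$ the morphism $\psi$ is a flipping contraction onto its image.
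Ohkawa \cite{O2} realized the flip as a wall-crossing for modules over a finite dimensional algebra.
He proved that the other side has the same structure, with fibers $Gr(n-r+i-2,i)$.

His argument is parallel to that of Nakajima and Yoshioka \cite{NY}.
The fibers are first found as sets, by studying extensions by a simple module and applying the Riemann-Roch formula.
To pass to schemes, moduli of coherent systems are constructed from an auxiliary quiver with five vertices.
Each of them has two projections with Grassmannian fibers, and these are compared with universal extensions.

The aim of this note is to replace these steps by one observation.
A module over the algebra is a Kronecker module $A$ together with a factorization $\Lambda(A)=DC$ of a matrix built from $A$.
Stability requires $C$ to be surjective on one side of the wall and $D$ to be injective on the other.
So one chooses a subspace of $\ker\Lambda(A)$ on one side, and a subspace containing $\im\Lambda(A)$ on the other.
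Where $\Lambda(A)$ has constant rank, these choices form Grassmann bundles.

The ingredients have the following sources.
The passage to Kronecker modules and Lemma~\ref{stab} are due to Ohkawa \cite[\S~3.1]{O2}, as is the statement of Proposition~\ref{desc}~(1).
He also uses $\Lambda(A)$ in the two extreme cases $r=n-2$ and $r=n+1$, where there is no subspace to choose.
Rank conditions on this matrix go back to the work of Barth \cite{Ba} and Hulek \cite{H} on bundles with $c_1=0$; see also \cite{Ot}.
The two Grassmannian models of a degeneracy locus are classical; see \cite[Chapter~II]{ACGH}, and \cite{J} for the flips between them.
What we add is their identification with the two moduli schemes for every $r$, and the resulting proof of the theorem.
No result of \cite{O1}, \cite{O2} or \cite{Y} is assumed in our proofs.

\subsection{Main results}
The algebra in question is
$$B:=\End_{\PP^2}\left(\mo_{\PP^2}(1)\oplus\Omega^1_{\PP^2}(3)\oplus\mo_{\PP^2}(2)\right).$$
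We work with its presentation by a quiver with three vertices, recalled in \S~\ref{subsec:alg}.
Let $S_0$ be the simple module with dimension vector $(0,1,0)$.
Fix $n\ge2$. For an integer $r$ we set
\begin{gather*}
m:=2n+r-1,\qquad \alpha_r:=(n,m,n-1),\\
\theta_0:=(-n+1,0,n),\qquad \theta_\pm:=\theta_0\pm\e(m,-n,0),
\end{gather*}
as in \cite[\S~3]{O2}, where $\e>0$ is rational and $\e mn<1$.
For $\bullet\in\{+,0,-\}$, let $M_\bullet(\alpha_r)$ be the moduli scheme of $\theta_\bullet$-semistable $B$-modules with dimension vector $\alpha_r$.
It is understood to be empty if $m<0$.
Variation of stability gives morphisms
$$M_+(\alpha_r)\xrightarrow{\ f_+\ }M_0(\alpha_r)\xleftarrow{\ f_-\ }M_-(\alpha_r).$$
The link with sheaves is the isomorphism $M_-(\alpha_r)\cong M_{\PP^2}(r,1,n)$ for $r\ge1$, under which $f_-$ corresponds to $\psi$ (see \cite{O1,O2}).

Let $N$ be the moduli space of stable $3$-Kronecker modules with dimension vector $(n,n-1)$.
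It carries universal bundles $\U$ and $\W$ of ranks $n$ and $n-1$, and the matrix (\ref{lambda}) below defines a morphism $\Lambda\colon\U^3\to\W^3$.
None of these depends on $r$.
Consider the closed subschemes
\begin{align*}
Z_+&:=\{\HH\in Gr(\W^3,m)\mid \U^3\xrightarrow{\Lambda}\W^3\to\W^3/\HH\text{ is zero}\},\\
Z_-&:=\{\LL\in Gr(\U^3,3n-m)\mid \LL\to\U^3\xrightarrow{\Lambda}\W^3\text{ is zero}\}
\end{align*}
of Grassmann bundles over $N$.

\begin{prop}\label{desc}
For every $r$ with $m\ge0$ there are
\begin{itemize}
\item[(1)] a closed embedding $\pi\colon M_0(\alpha_r)\to N$, and
\item[(2)] isomorphisms $M_\pm(\alpha_r)\cong Z_\pm$ which identify $p_\pm:=\pi\circ f_\pm$ with the projections to $N$.
\end{itemize}
\end{prop}

For $i\ge0$ the Brill-Noether loci are
\begin{align*}
M_-^i(\alpha_r)&:=\{E\in M_-(\alpha_r)\mid\dim\Hom_B(S_0,E)=i\},\\
M_+^i(\alpha_r)&:=\{E\in M_+(\alpha_r)\mid\dim\Hom_B(E,S_0)=i\},
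\end{align*}
with their determinantal scheme structures (\S~\ref{subsec:BN}).
Restricting Proposition~\ref{desc} to the locus where $\Lambda$ has rank $m-i$, we obtain the main theorem.

\begin{theo}[{Ohkawa \cite[Theorem~1.4]{O2}}]\label{main}
Let $n\ge r+2$ and $i\ge0$.
\begin{itemize}
\item[(1)] The loci $M_+^i(\alpha_r)$ and $M_-^i(\alpha_r)$ have the same image in $M_0(\alpha_r)$. Call it $M_0^i(\alpha_r)$.
\item[(2)] $M_0^i(\alpha_r)\cong M_-^0(\alpha_{r-i})\cong M_+^0(\alpha_{r-i})$.
\item[(3)] $M_\pm^i(\alpha_r)=f_\pm^{-1}(M_0^i(\alpha_r))$ as schemes.
\item[(4)] Over $M_0^i(\alpha_r)$, the morphism $f_+$ is a $Gr(n-r+i-2,i)$-bundle and $f_-$ is a $Gr(n-r+i+1,i)$-bundle. Both are Zariski locally trivial.
\end{itemize}
\end{theo}

Assertion (1) holds for sets and for schemes: $M_0^i(\alpha_r)$ is the smallest locally closed subscheme through which either morphism factors.
The following complement shows that one may equally well give all strata their reduced structures.
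It is not used in the proof of Main Theorem~\ref{main}.

\begin{prop}\label{smooth}
The schemes $M_\pm(\alpha_r)$, $M_\pm^i(\alpha_r)$ and $M_0^i(\alpha_r)$ in Main Theorem~\ref{main} are smooth, and the strata with $i>r$ are empty.
\end{prop}

In \cite[\S~3]{O2} this is derived from properties of stable sheaves. We derive it from Schur's lemma.

In \S~\ref{sec:2} we fix the description of $B$-modules and state the general facts that we use.
In \S~\ref{sec:3} we prove Proposition~\ref{desc} and Main Theorem~\ref{main}.
The Appendix contains the proof of Proposition~\ref{smooth}.

\medskip
\noindent\textbf{Notation.}
All schemes are of finite type over $\C$.
For a vector space or vector bundle $V$, we write $V^3$ for $V^{\oplus3}$, $V^\vee$ for the dual, and $Gr(V,i)$ for the Grassmannian of subspaces or subbundles of rank $i$.
We put $Gr(d,i):=Gr(\C^d,i)$.
The indices $a,b,c,d$ of matrices run over $\Z/3\Z=\{0,1,2\}$.
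Pull-backs of bundles are often denoted by the same letters.
All references to \cite{O2} are to its arXiv version.

\section{Moduli of $B$-modules}\label{sec:2}

\subsection{The algebra $B$}\label{subsec:alg}
Assume $m\ge0$ and put $U:=\C^n$, $H:=\C^m$ and $W:=\C^{n-1}$.
A $B$-module $E$ with dimension vector $\alpha_r$ is given by linear maps $C_a\colon U\to H$ and $D_a\colon H\to W$ subject to
\begin{equation}\label{rel}
D_aC_b+D_bC_a=0\qquad\text{for all }a,b.
\end{equation}
We collect them into a row $C\colon U^3\to H$ and a column $D\colon H\to W^3$.
Then
\begin{equation}\label{hom}
\Hom_B(S_0,E)=\ker D,\qquad \Hom_B(E,S_0)=(\coker C)^\vee.
\end{equation}

Let $K:=\Hom(U,W)^3$ be the space of Kronecker modules.
For $A=(A_0,A_1,A_2)$ in $K$, put
\begin{equation}\label{lambda}
\Lambda(A):=\begin{pmatrix}0&-A_2&A_1\\A_2&0&-A_0\\-A_1&A_0&0\end{pmatrix}\colon U^3\to W^3.
\end{equation}
The $(a,b)$ block of $DC$ is $D_aC_b$.
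Hence, over any $\C$-algebra, (\ref{rel}) says that $DC=\Lambda(A)$ for a unique $A$, namely $A_a=D_{a+2}C_{a+1}$.
The affine scheme defined by (\ref{rel}) is therefore
\begin{equation}\label{R}
R=\{(A,C,D)\mid DC=\Lambda(A)\}.
\end{equation}

\subsection{Semistable modules and invariants}\label{subsec:git}
Let $X$ be the scheme of representations, with a fixed dimension vector $\alpha$, of a quiver with relations and without oriented cycles.
Let $\Gamma=\prod_v\GL(\alpha_v)$ be the group of base changes, and let $\theta$ be a rational weight with $\theta(\alpha)=0$.
A module is \emph{$\theta$-semistable} if $\theta(F)\ge0$ for all submodules $F$.
It is \emph{$\theta$-stable} if the inequality is strict for all non-zero proper $F$.
Rescale $\theta$ to be integral and put $\chi(g):=\prod_v\det(g_v)^{\theta_v}$.
We use three standard facts.

\begin{itemize}
\item[(a)] (King \cite{K}.) The moduli scheme of $\theta$-semistable modules is
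$$\Proj\bigoplus_{l\ge0}\C[X]^{\Gamma,\chi^l},$$
where $\C[X]^{\Gamma,\chi^l}$ is the space of semi-invariants of weight $\chi^l$.
It is the categorical quotient by $\Gamma$ of the open subscheme of $\theta$-semistable points.
If all these points are stable, the quotient map is a principal $\Gamma/\C^*$-bundle, by Luna's slice theorem \cite[\S~4.2]{HL}.
\item[(b)] (Complete reducibility.) A surjection of rational representations of a reductive group remains surjective on semi-invariants of any given weight.
\item[(c)] (First fundamental theorem, \cite[Theorem~5.2.1]{GW}.) For finite dimensional vector spaces $P$ and $Q$, the ring of $\GL(H)$-invariant polynomials in $(C,D)\in\Hom(P,H)\times\Hom(H,Q)$ is generated by the entries of $DC$.
\end{itemize}

Applied to $R$, (a) defines $M_\bullet(\alpha_r)$ as the quotient of the $\theta_\bullet$-semistable locus $R_\bullet\subset R$.

For $K$ we use the weight $(-n+1,n)$.
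A submodule of $A\in K$ is a pair of subspaces $(U',W')$ with $A_aU'\subset W'$ for all $a$.
Its weight is $n\dim W'-(n-1)\dim U'$.
As $n$ and $n-1$ are coprime, this vanishes only for $(0,0)$ and $(U,W)$.
So the semistable locus equals the stable locus $K^s$, and $N$ is its quotient.

Every element of $\GL(U)\times\GL(W)$ is uniquely a scalar times an element of
$$G:=\{(g,h)\in\GL(U)\times\GL(W)\mid\det g=\det h\},$$
because $\dim U-\dim W=1$.
Thus $\Gamma/\C^*$ is identified with $G$ for $K$, and with $G\times\GL(H)$ for $R$.
In particular $K^s\to N$ is a principal $G$-bundle.
The representations $U$, $W$ and the equivariant matrix (\ref{lambda}) descend to $N$.
This defines $\U$, $\W$ and $\Lambda\colon\U^3\to\W^3$.

\subsection{Rank loci}
Let $\phi$ be a morphism of vector bundles on a scheme.
We write $\Sigma_k(\phi)$ for the locally closed subscheme on which all minors of size $k+1$ vanish and the minors of size $k$ generate the unit ideal.
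It is empty for $k<0$ by convention, and its formation commutes with pull-back.

\begin{lemm}\label{rank}
\textup{(1)} $\Sigma_k(\phi)$ is unchanged if $\phi$ is preceded by a surjection of bundles or followed by the inclusion of a subbundle.

\textup{(2)} The restriction of $\phi$ to $\Sigma_k(\phi)$ is a surjection onto a bundle of rank $k$ followed by the inclusion of a subbundle.
\end{lemm}
\begin{proof}
(1) In suitable local frames these operations only add zero columns or zero rows.

(2) Locally on $\Sigma_k(\phi)$ some minor of size $k$ is invertible, so a change of frames brings $\phi$ to the form $\left(\begin{smallmatrix}I_k&0\\0&\phi'\end{smallmatrix}\right)$.
The entries of $\phi'$ are minors of size $k+1$, hence zero.
\end{proof}

\section{Proof of Main Theorem~\ref{main}}\label{sec:3}

\subsection{Kronecker modules}
We begin with the stability criterion of \cite[Lemma~3.2]{O2} and its proof.

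\begin{lemm}\label{stab}
A module $E=(A,C,D)\in R$ is
\begin{itemize}
\item[(1)] $\theta_0$-semistable if and only if $A$ is stable;
\item[(2)] $\theta_+$-semistable if and only if $A$ is stable and $D$ is injective;
\item[(3)] $\theta_-$-semistable if and only if $A$ is stable and $C$ is surjective.
\end{itemize}
Every $\theta_\pm$-semistable module is $\theta_\pm$-stable.
\end{lemm}
\begin{proof}
If $F=(U',H',W')$ is a submodule of $E$, then $(U',W')$ is a submodule of $A$ of weight $\theta_0(F)$.
Every submodule of $A$ arises in this way: take $H'=C((U')^3)$ and use $DC=\Lambda(A)$.
This proves (1).

Let $(u,h,w)$ be the dimension vector of $F$. Then
$$\theta_\pm(F)=\theta_0(F)\pm\e(mu-nh),\qquad |\e(mu-nh)|\le\e mn<1.$$
So $\theta_\pm(F)$ has the sign of the integer $\theta_0(F)$ unless $\theta_0(F)=0$.
The submodules with $\theta_0(F)=0$ are exactly
\begin{align*}
F&=(0,H',0)\text{ with }H'\subset\ker D, &&\text{for which }\theta_\pm(F)=\mp\e nh,\\
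F&=(U,H',W)\text{ with }H'\supset\im C, &&\text{for which }\theta_\pm(F)=\pm\e n(m-h).
\end{align*}
The remaining assertions follow from these signs.
\end{proof}

In particular $R_\pm\subset R_0$, and $f_\pm$ are the morphisms induced by these inclusions.

\begin{proof}[Proof of Proposition~\ref{desc}~\textup{(1)}]
By (b) and (c) of \S~\ref{subsec:git}, the ring $\C[R]^{\GL(H)}$ is generated by the entries of $DC=\Lambda(A)$.
Hence the projection $(A,C,D)\mapsto A$ induces a surjection
$$\C[K]\to\C[R]^{\GL(H)}.$$
The character attached to $\theta_0$ is trivial on $\GL(H)$, and on $\GL(U)\times\GL(W)$ it is the character defining $N$.
Taking semi-invariants and using (b) again, we get a surjection from the graded ring defining $N$ onto the one defining $M_0(\alpha_r)$.
It induces the closed embedding $\pi$.
\end{proof}

\begin{rema}
In \cite[Lemma~3.3]{O2} this statement is inferred from the finiteness and injectivity of $\pi$.
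These two properties alone do not give a closed embedding, as the normalization of a cuspidal curve shows. For this reason we argue with rings.
\end{rema}

\begin{proof}[Proof of Proposition~\ref{desc}~\textup{(2)}]
By (\ref{R}) and Lemma~\ref{stab}, a point of $R_+$ with values in a scheme $Y$ consists of $A\in K^s(Y)$, a fiberwise injective map $D\colon H\otimes\mo_Y\to W^3\otimes\mo_Y$, and a map $C$ with $DC=\Lambda(A)$.
To give $D$ is to give a subbundle $\HH\subset W^3\otimes\mo_Y$ of rank $m$ with a trivialization.
The map $C$ exists if and only if $\Lambda(A)$ takes values in $\HH$, and it is then unique.
Thus $R_+$ is the frame bundle of $\HH$ over $Z_+\times_NK^s$.

Dually, a surjective $C$ amounts to a subbundle $\LL\subset U^3\otimes\mo_Y$ of rank $3n-m$ with a trivialization of the quotient.
The map $D$ exists if and only if $\Lambda(A)$ vanishes on $\LL$, and it is then unique.
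Thus $R_-$ is the frame bundle of this quotient over $Z_-\times_NK^s$.

In both cases we have morphisms
$$R_\pm\to Z_\pm\times_NK^s\to Z_\pm,$$
where the first is a $G$-equivariant principal $\GL(H)$-bundle and the second is a principal $G$-bundle.
So $Z_\pm$ is the categorical quotient of $R_\pm$ by $G\times\GL(H)$, which is $M_\pm(\alpha_r)$.
The projection $Z_\pm\to N$ agrees with $p_\pm$, since both are induced by $(A,C,D)\mapsto A$.
\end{proof}

\subsection{Brill-Noether loci}\label{subsec:BN}
The tautological module on $R_\pm$ descends to the universal family on $M_\pm(\alpha_r)$.
This family is a factorization
$$p_\pm^*\Lambda\colon\ p_\pm^*\U^3\xrightarrow{\ C\ }\HH_\pm\xrightarrow{\ D\ }p_\pm^*\W^3$$
through a bundle $\HH_\pm$ of rank $m$.
By (\ref{hom}), the Brill-Noether loci are
$$M_+^i(\alpha_r)=\Sigma_{m-i}(C),\qquad M_-^i(\alpha_r)=\Sigma_{m-i}(D),$$
and these formulas define their scheme structures, as in \cite[\S~3.2]{O2}.
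On $M_+(\alpha_r)$ the map $D$ is the inclusion of a subbundle, and on $M_-(\alpha_r)$ the map $C$ is surjective.
So both loci are of the form $\Sigma_{m-i}(p_\pm^*\Lambda)$, by Lemma~\ref{rank}~(1).
Writing $N_k:=\Sigma_k(\Lambda)\subset N$, we obtain equalities of schemes
\begin{equation}\label{pull}
M_\pm^i(\alpha_r)=p_\pm^{-1}(N_{m-i}).
\end{equation}

\subsection{Stratified Grassmann bundles}
\begin{proof}[Proof of Main Theorem~\ref{main}]
Put $k:=m-i$. If $k<0$, all the strata in the statement are empty, so we assume $k\ge0$.
By Lemma~\ref{rank}~(2), the image $\mathcal I$, the cokernel $\mathcal Q$ and the kernel $\mathcal K$ of $\Lambda|_{N_k}$ are vector bundles whose formation commutes with pull-back.
Their ranks are
$$\rk\mathcal I=k,\quad \rk\mathcal Q=3n-3-k=n-r+i-2,\quad \rk\mathcal K=3n-k=n-r+i+1.$$
Over $N_k$, the equations of $Z_+$ and $Z_-$ read $\HH\supset\mathcal I$ and $\LL\subset\mathcal K$.
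Such an $\HH$ is the same as a subbundle $\HH/\mathcal I\subset\mathcal Q$ of rank $i$.
Such an $\LL$ is the same as a subbundle $(\mathcal K/\LL)^\vee\subset\mathcal K^\vee$ of rank $i$.
By Proposition~\ref{desc}~(2) and (\ref{pull}) we get isomorphisms over $N_k$
\begin{equation}\label{gr}
M_+^i(\alpha_r)\cong Gr(\mathcal Q,i),\qquad M_-^i(\alpha_r)\cong Gr(\mathcal K^\vee,i).
\end{equation}

Since $n\ge r+2$, both $\mathcal Q$ and $\mathcal K$ have rank at least $i$.
So both bundles (\ref{gr}) map onto $N_k$ and have sections Zariski locally.
Consequently, any subscheme of $N$ through which one of them factors contains $N_k$.
This applies to $M_0(\alpha_r)$, regarded as a closed subscheme of $N$ by Proposition~\ref{desc}~(1).
Hence $N_k$ is a subscheme of $M_0(\alpha_r)$, and it is the image of both $M_+^i(\alpha_r)$ and $M_-^i(\alpha_r)$.
This proves (1), with
$$M_0^i(\alpha_r)=N_{m-i}.$$
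Now (3) is (\ref{pull}), and (4) is (\ref{gr}).
Finally, replacing $(r,i)$ by $(r-i,0)$ does not change $k$.
So (\ref{gr}) also gives $M_\pm^0(\alpha_{r-i})\cong N_k$, which proves (2).
\end{proof}

\appendix
\section{Proof of Proposition~\ref{smooth}}

We first show that the $6n(n-1)$ scalar equations (\ref{rel}) with $a\le b$ have linearly independent differentials at each point $(A,C,D)$ with $A$ stable.
A linear combination of them has the form $\tr(\phi DC)$, where $\phi=(\phi_{ab})\colon W^3\to U^3$ is a block matrix with $\phi_{ab}=\phi_{ba}$.
Suppose that its differential with respect to $(C,D)$ vanishes at the given point. We must show that $\phi=0$.

The vanishing means that $\phi D=0$ and $C\phi=0$.
Hence $\phi\Lambda(A)=0$ and $\Lambda(A)\phi=0$, that is,
$$\phi_{ab}A_c=\phi_{ac}A_b,\qquad A_d\phi_{ab}=A_a\phi_{db}.$$
So $A_d\phi_{ab}A_c$ is symmetric in all four indices. In particular
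$$A_d(\phi_{ab}A_c)=(A_c\phi_{ab})A_d\qquad\text{for all }d.$$
This says that $(\phi_{ab}A_c,\,A_c\phi_{ab})$ is an endomorphism of the stable module $A$.
It is not invertible, because $\phi_{ab}A_c\colon U\to U$ factors through the smaller space $W$.
By Schur's lemma it is zero.
Thus $\phi_{ab}$ vanishes on $W':=\sum_c\im A_c$.
We have $W'=W$, since otherwise the submodule $(U,W')$ would have negative weight.
Therefore $\phi=0$.

It follows that $R_\pm$ is smooth of pure dimension $m(6n-3)-6n(n-1)$, or empty.
It is a principal bundle over $M_\pm(\alpha_r)$ under a group of dimension $m^2+2n(n-1)$.
So, for every $r$, the scheme $M_\pm(\alpha_r)$ is empty or smooth of pure dimension
$$m(6n-3-m)-8n(n-1)=2+r(2n-r-1).$$
This number is negative for $r<0$, and then $M_\pm(\alpha_r)$ is empty.

By Main Theorem~\ref{main}~(2), the stratum $M_0^i(\alpha_r)$ is isomorphic to the open subscheme $M_+^0(\alpha_{r-i})$ of $M_+(\alpha_{r-i})$.
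Hence it is smooth, and it is empty for $i>r$.
By Main Theorem~\ref{main}~(3) and (4), the same holds for $M_\pm^i(\alpha_r)$. \qed

\end{document}
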